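\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{ON SHIMURA CURVES ARISING FROM ABELIAN COVERS OF $\PP^{1}$: AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mohajer and Zuo which
determines the Shimura curves in $A_g$ arising from abelian covers of
$\PP^1$ with four branch points. The proof uses the Schwarzian
derivative of the hypergeometric equation and the lattice points of an
octahedron. It needs no reduction modulo $p$, no computer and no prior
classification of the cyclic case. We also show that no family of
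abelian covers with more than $13$ branch points yields a Shimura
subvariety.
\end{abstract}

\section{Introduction}

Write $A_g$ for the moduli space of principally polarized complex
abelian varieties of dimension $g$, and $T_g\subseteq A_g$ for the
closure of the locus of Jacobians of smooth curves. Coleman asked
whether a fixed genus $g\geq 4$ allows only finitely many Jacobians
with complex multiplication. CM points are dense in every Shimura
subvariety, so one is led to look for Shimura subvarieties of positive
dimension in $T_g$ whose general point is such a Jacobian of a smooth
curve. The Coleman--Oort conjecture predicts that there are none for
large $g$; a proof for $g\geq 1000$ has been announced in \cite{CO}.

In low genus they do exist. The examples of de Jong and Noot
\cite{dJN}, which go back to Shimura, and those of Rohde \cite{R} are
families of cyclic covers of $\PP^1$. Moonen \cite{M2} proved that
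exactly twenty cyclic families give Shimura subvarieties, fourteen of
them with four branch points. His proof uses the Dwork--Ogus
obstruction in mixed characteristic, and he asked for a
Hodge-theoretic one. Moonen and Oort \cite{MO} found examples with
non-cyclic abelian group, and Mohajer and Zuo \cite[Theorem
6.1.1]{MZ} classified the abelian families with four branch points.
They combine the Dwork--Ogus obstruction, explicit Hasse--Witt
matrices, the cyclic classification and a computer search.

Later work in characteristic zero covers other ranges. Frediani's
criterion \cite{F}, which extends one of \cite{CFG}, requires an
eigenspace of signature at least $(2,2)$, and this does not occur with
four branch points. Spelta and Tamborini treat totally decomposable
families \cite{ST1} and cyclic families without repeated signatures
\cite{ST2}. The computations of \cite{CGP} list the families of genus
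at most $100$ that satisfy the known sufficient condition.

\head{Structure of the paper and main results.} In section 2 we attach
to a family with abelian group $G$ and $s$ branch points its moduli
variety $Z\subseteq A_g$ and the PEL Shimura subvariety
$S(G)\supseteq Z$. We also recall that Shimura subvarieties are linear
in the bounded model of the Siegel space. In section 3 we find by hand
all families with $s=4$ and $\dim S(G)=1$ (Theorem 3.2 and Table 1).
In section 4 we observe that on a Shimura curve the period maps of the
eigenspaces are proportional, so that they have the same Schwarzian
derivative. The main theorem, Theorem 5.1.1, then follows in a few
lines: for $s=4$, the curve $Z$ is a Shimura curve if and only if
$Z=S(G)$, if and only if the family is in Table 1. This is
\cite[Theorem 6.1.1]{MZ} together with the four-point case of
\cite{M2}. Theorem 5.2.1, which is not needed for the main theorem,
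says that a Shimura family has $s\leq 13$. It contains \cite[Theorem
6.2.6]{MZ}, which concerns certain two-row matrices with $s>19$. We do
not repeat the computer search for $5\leq s\leq 7$ reported in
\cite[Theorem 3.1]{MZ}.

The analytic tools are classical. That the eigenspaces are governed by
Schwarz triangle maps is explained in \cite{DM} and \cite{BM}, and for
abelian covers in \cite{W}. M\"oller \cite{Mo} used hypergeometric
local systems to decide whether particular cyclic families are Shimura
curves. The numerical condition of Proposition 4.3 is the one that
\cite{M2} and \cite{MZ} extract from Hasse--Witt matrices. What we add
is its derivation over $\CC$ and the lattice arguments that replace
the rest of the proof.

\section{Abelian covers of $\PP^1$ and their moduli varieties}

Let $A$ be an $m\times s$ matrix over $\ZZ/N\ZZ$, with $s\geq 4$,
whose columns are non-zero and add up to zero. The columns are the
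local monodromies. Let $\Lambda\subset(\QQ/\ZZ)^s$ be the group
generated by the rows of $A/N$. We represent the coordinates $x_j$ of
an element $x\in\Lambda$ by numbers in $[0,1)$. Then
$\sigma(x)=\sum x_j$ is an integer, and no coordinate vanishes on all
of $\Lambda$.

For a tuple $t=(z_1,\dots,z_s)$ of distinct complex numbers, choose
$N$-th roots of the $z-z_j$ and put
\[
\varphi_x=\prod_{j=1}^s(z-z_j)^{-x_j}\qquad(x\in\Lambda).
\]
Let $C_t$ be the smooth projective curve whose function field is
generated over $\CC(z)$ by the $\varphi_x$. It is an abelian cover of
$\PP^1$, and the character group of its Galois group $G$ is $\Lambda$.
By Kummer theory every irreducible abelian cover with branch points
$z_1,\dots,z_s$ is of this form. We do not assume that the rows of $A$
are linearly independent. The \emph{moduli variety} $Z\subseteq A_g$
is the closure of the set of Jacobians of the curves $C_t$.

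\subsection{The eigenspaces}

We label the characters of $G$ so that the meromorphic $1$-forms of
character $x$ are the forms $R(z)\varphi_x\,dz$ with $R\in\CC(z)$.
Such a form is holomorphic over $\CC$ if and only if $R$ is a
polynomial, and over $\infty$ if and only if $\deg R\leq\sigma(x)-2$.
Hence $d_x=\dim H^{1,0}(C_t)_x$ is given by
\[
d_0=0,\qquad d_x=\sigma(x)-1\quad(x\neq 0),
\]
and by conjugation $\dim H^{0,1}(C_t)_x=d_{-x}$.

If $s=4$, we call $x$ \emph{balanced} if all $x_j$ are non-zero and
$\sigma(x)=2$. Since $\sigma(x)+\sigma(-x)$ is the number of non-zero
coordinates of $x$, we have $d_x=d_{-x}=1$ if $x$ is balanced, and
$d_xd_{-x}=0$ otherwise.

\subsection{Shimura subvarieties in the bounded model}

Fix a base point $t_0$ and write
$V=H^1(C_{t_0},\CC)=H^{1,0}\oplus H^{0,1}$, with cup product $\psi$.
The $(1,0)$-part of any Hodge structure in the Siegel space
$\mathcal H_g$ is the graph of a linear map $P:H^{1,0}\to H^{0,1}$ for
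which $\psi(P\alpha,\beta)$ is symmetric. This identifies
$\mathcal H_g$ with the open unit ball, for the operator norm, in the
vector space $E=\mathrm{Sym}^2H^{0,1}$. For $t$ near $t_0$ let
$P(t)\in E$ be the point given by $C_t$. It depends holomorphically on
$t$, it commutes with $G$, and $P(t_0)=0$.

A \emph{Shimura subvariety} of $A_g$ is the image of a connected
component $Y^+$ of the set of $h\in\mathcal H_g$ that factor through
$M_{\mathbb R}$, for some $\QQ$-subgroup $M$ of $\mathrm{GSp}_{2g}$.
Such a $Y^+$ is a closed complex submanifold, and its image is a
closed irreducible subvariety of the same dimension; see \cite{M1} and
\cite{MO}. The centralizer of $G$ gives the convex set
$Y^+=\mathcal H_g\cap E^G$, whose image is the Shimura subvariety
$S(G)\supseteq Z$. Thus $\dim S(G)=\dim E^G$, and by section 2.1
\begin{equation}\label{dim}
\dim S(G)=\#\bigl\{\{x,-x\}: x\in\Lambda\text{ balanced}\bigr\}
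\qquad\text{if } s=4.
\end{equation}

The next lemma is the familiar fact that Shimura subvarieties are
totally geodesic (see \cite{M1}). We prove it by H.~Cartan's rotation
argument.

\head{Lemma 2.2.1.} If $Z$ is a Shimura subvariety, there is a linear
subspace $W\subseteq E$ of dimension $\dim Z$ which contains $P(t)$
for all $t$ near $t_0$.

\head{Proof.} The inverse image of $Z$ in $\mathcal H_g$ is a
countable union of submanifolds $Y^+$ as above. By Baire's theorem and
the identity theorem, one of them contains $P(t)$ for all $t$ near
$t_0$. Let $h_0$ be the Hodge structure at $t_0$. The circle
$h_0(S^1)$ is a connected subgroup of $M(\mathbb R)$, so it preserves
$Y^+$. It acts on $H^{1,0}$ and $H^{0,1}$ by inverse scalars, so $Y^+$
is stable under all rotations $P\mapsto e^{i\theta}P$. Put
$W=T_0Y^+$. Near $0$, the manifold $Y^+$ is the graph of a holomorphic
map $F$ from a ball in $W$ to a complement of $W$, with $dF(0)=0$. The
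identity $F(e^{i\theta}v)=e^{i\theta}F(v)$ leaves only the linear term
in the Taylor series of $F$. Hence $F=0$. \eop

\section{The examples with four branch points}

In this section $s=4$. For $\xi\in\QQ^4$ with $\sum\xi_j=2$ put
\[
u(\xi)=(u_1,u_2,u_3)=(\xi_1+\xi_2-1,\ \xi_1+\xi_3-1,\ \xi_1+\xi_4-1).
\]
The inverse of this affine map is given by
\begin{equation}\label{inv}
2\xi=(1+u_1+u_2+u_3,\ 1+u_1-u_2-u_3,\ 1-u_1+u_2-u_3,\ 1-u_1-u_2+u_3).
\end{equation}
So all $\xi_j$ lie in $(0,1)$ if and only if $u(\xi)$ lies in the open
octahedron
\[
O=\{|u_1|+|u_2|+|u_3|<1\}.
\]
Let $L$ be the set of all $u(\xi)$ for which the class of $\xi$ modulo
$\ZZ^4$ is in $\Lambda$. It determines $\Lambda$, and $x\mapsto u(x)$
is a bijection from the balanced elements onto $L\cap O$, with
$u(-x)=-u(x)$.

The set $L$ is a coset of a lattice, so it is closed under
$(v,v',v'')\mapsto v+v'-v''$. It contains the vertices $\pm e_k$ of
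$O$, which come from integral $\xi$. With $v$ it therefore contains
$-v=e_1+(-e_1)-v$, and so
\begin{equation}\label{three}
\pm v\pm v'\pm v''\in L\qquad\text{for all } v,v',v''\in L.
\end{equation}
Renumbering the branch points permutes the $u_k$ and changes an even
number of signs, in all possible ways. Since $L=-L$, we are free to
apply any signed permutation of the coordinates to $L$.

\head{Lemma 3.1.} Suppose that no balanced element has $u_1=0$. Let
$K$ be the kernel of the map $\Lambda\to\QQ/\ZZ$, $x\mapsto x_1+x_2$,
and put $\kappa=|K|$ and $p=|G|/\kappa$. Then $K$ is generated by
$(1,-1,0,0)/\kappa$ or by $(0,0,1,-1)/\kappa$, we have $p\geq 3$, and
some balanced element has $u_1=1/p$. If $\dim S(G)=1$, then
$\kappa\leq 2$ or $\kappa=p=3$.

In particular, every family with $s=4$ has a balanced element.

\head{Proof.} An element $(\lambda,-\lambda,\mu,-\mu)$ of $K$ with
$\lambda,\mu\neq 0$ would be balanced with $u_1=0$. A group is not the
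union of two proper subgroups, so $\lambda$ or $\mu$ vanishes on all
of $K$. By symmetry we may assume that $\mu$ does, and then
$K=\langle(1,-1,0,0)/\kappa\rangle$.

Choose $y\in\Lambda$ with $y_1+y_2\equiv 1/p$ modulo $1$. Then $y$ and
$K$ generate $\Lambda$, and $py\in K$. So $y_3$ and $y_4$ are non-zero
multiples of $1/p$. Their sum lies in $[2/p,\,2-2/p]$ and is congruent
to $-1/p$. Hence it equals $1-1/p$, and $p\geq 3$. Consequently every
$x\in y+K$ with $x_1\in(1/p,1)$ is balanced and has $u_1=1/p$.

If $\kappa=1$, then $y_1$ and $y_2$ are also non-zero multiples of
$1/p$, which forces $y_1>1/p$. If $\kappa\geq 2$, then $x_1$ runs
through a coset of $\frac1\kappa\ZZ/\ZZ$, and this meets $(1/p,1)$
because $1-1/p>1/\kappa$. If $1-1/p>2/\kappa$ it meets the interval
twice. The two balanced elements so obtained are not opposite, and
$\dim S(G)\geq 2$ by \eqref{dim}. So $\dim S(G)=1$ implies
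$1-1/p\leq 2/\kappa$, which gives the last claim. \eop

\begin{table}[t]
\caption{The families with $s=4$ and $\dim S(G)=1$. All vectors are to
be divided by $N$. The group $\Lambda$ is generated by $w$ and the
further generators. The last column lists the $x\in\Lambda$ with
$\sigma(x)=1$ and no zero coordinate. We write $\ZZ_n=\ZZ/n\ZZ$.}
\medskip
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
no. & genus & $G$ & $N$ & $w$ & further generators & $\sigma(x)=1$\\
\hline
1 & 1 & $\ZZ_2$ & 2 & (1,1,1,1) & & \\
2 & 1 & $\ZZ_2^2$ & 2 & (1,1,1,1) & (1,1,0,0) & \\
3 & 3 & $\ZZ_4$ & 4 & (2,2,2,2) & (1,1,1,1) & (1,1,1,1)\\
4 & 4 & $\ZZ_6$ & 6 & (3,3,3,3) & (0,2,2,2) & (3,1,1,1)\\
5 & 3 & $\ZZ_2\times\ZZ_4$ & 4 & (2,2,2,2) & (0,2,1,1) & \\
6 & 1 & $\ZZ_2^3$ & 2 & (1,1,1,1) & (1,1,0,0), (1,0,1,0) & \\
\hline
7 & 2 & $\ZZ_3$ & 3 & (2,2,1,1) & & \\
8 & 4 & $\ZZ_6$ & 6 & (4,4,2,2) & (3,3,0,0) & (1,1,2,2)\\
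9 & 4 & $\ZZ_3^2$ & 3 & (2,2,1,1) & (1,2,0,0) & \\
10 & 2 & $\ZZ_4$ & 4 & (3,2,2,1) & & \\
11 & 3 & $\ZZ_2\times\ZZ_4$ & 4 & (3,2,2,1) & (2,2,0,0) & \\
12 & 2 & $\ZZ_6$ & 6 & (4,3,3,2) & & \\
13 & 4 & $\ZZ_2\times\ZZ_6$ & 6 & (4,3,3,2) & (3,3,0,0) & \\
\hline
14 & 4 & $\ZZ_5$ & 5 & (4,2,2,2) & & (2,1,1,1)\\
15 & 6 & $\ZZ_7$ & 7 & (5,3,3,3) & & (4,1,1,1), (1,2,2,2)\\
16 & 7 & $\ZZ_9$ & 9 & (6,4,4,4) & & (6,1,1,1), (3,2,2,2)\\
\hline
17 & 3 & $\ZZ_6$ & 6 & (5,3,2,2) & & \\
18 & 5 & $\ZZ_8$ & 8 & (6,4,3,3) & & (2,4,1,1)\\
19 & 6 & $\ZZ_{10}$ & 10 & (7,5,4,4) & & (1,5,2,2)\\
20 & 7 & $\ZZ_{12}$ & 12 & (8,6,5,5) & & (4,6,1,1)\\
\hline
\end{tabular}
\end{table}

\head{Theorem 3.2.} For $s=4$, we have $\dim S(G)=1$ if and only if,
after renumbering the branch points, $\Lambda$ is one of the groups in
Table 1.

\head{Proof.} Each group in the table has at most $12$ elements. Those
without a zero coordinate are $\pm w$ and, up to sign, the entries of
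the last column. So only $\pm w$ are balanced, and $\dim S(G)=1$.

Conversely, suppose that the balanced elements are $\pm w$, so that
$L\cap O=\{\pm u\}$ with $u=u(w)$. We may assume that $u=(a,b,c)$ with
$a\geq b\geq c\geq 0$.

\medskip\noindent\emph{The case $u=0$.} By \eqref{three}, $L$ is a
lattice containing $\ZZ^3$. For $v\in H=L/\ZZ^3$ put
$\|v\|=\sum_k\mathrm{dist}(v_k,\ZZ)$. Then $\|v\|\geq 1$ for all
$v\neq 0$. Let $2v\neq 0$, and change signs so that
$0\leq v_k\leq\frac12$. From
\[
1\leq\|2v\|\leq\sum(1-2v_k)=3-2\|v\|\leq 1
\]
we get $\sum v_k=1$ and $v_k\geq\frac14$. The numbers $3v_k-1$ thus
have sum $0$ and are at least $-\frac14$, so $\sum|3v_k-1|\leq 1$. If
equality holds, two of the $v_k$ equal $\frac14$. If not, then $3v=0$
and all $v_k$ equal $\frac13$. Including the elements of order $2$,
every non-zero element of $H$ is therefore a signed permutation of one
of
\[
(\tfrac12,\tfrac12,0),\quad(\tfrac12,\tfrac12,\tfrac12),\quad
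(\tfrac13,\tfrac13,\tfrac13),\quad(\tfrac12,\tfrac14,\tfrac14).
\]
If $H$ is cyclic, it is trivial or generated by such an element, and
\eqref{inv} gives nos.\ 1--5. Otherwise none of the three coordinates
is injective on $H$, so $H$ contains all three permutations of
$(\frac12,\frac12,0)$. Adding the first displayed vector to any of the
other three gives an element $v$ with $0<\|v\|<1$. Hence $H$ has no
further non-zero elements, and this is no.\ 6.

\medskip\noindent\emph{The case $u\neq 0$.} Lemma 3.1 gives
$a=1/p=\kappa/|G|$ with $p\geq 3$, so $\Lambda$ is generated by $w$
and $K$. By symmetry the lemma applies to each non-zero coordinate of
$u$. We use four facts.

\begin{itemize}
\item[(i)] The non-zero coordinates of $|G|\,u$ all lie in $\{1,2\}$
or all lie in $\{1,3\}$. Indeed, they divide $|G|$ and are at most
$3$, and $3$ occurs only if $|G|=9$.
\item[(ii)] $\frac13\leq a+b+c<1$, because $3u\in L$ and
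$3u\neq\pm u$.
\item[(iii)] If $a>b+c$, then $u=(\frac13,0,0)$. Indeed, $e_1-2u$ then
lies in $L\cap O$ and has positive first coordinate, so it equals $u$.
\item[(iv)] One of the numbers $(b\pm c)/a$ is an integer congruent to
$p+1$ modulo $2$. Indeed, $pw\in K$, so $pw_1$ or $pw_3$ is an
integer. By \eqref{inv}, $2pw_1=p+1+(b+c)/a$ and $2pw_3=p-1+(b-c)/a$.
\end{itemize}

If $a\leq b+c$, then by (i) the vector $u$ is proportional to
$(1,1,0)$, $(1,1,1)$, $(2,1,1)$, $(2,2,1)$ or $(3,3,1)$. By (iv) the
last two are impossible, and $p$ is even for the first and odd for the
second. With (ii) and (iii) this leaves the following cases, in each
of which \eqref{inv} gives $w$.

\begin{itemize}
\item $u=(1,0,0)/3$ with $\kappa\leq 3$, or $u=(1,1,0)/p$ with $p=4,6$
and $\kappa\leq 2$. Reversing the order of the branch points sends $w$
to $-w$ and exchanges the two possibilities for $K$. We obtain
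nos.\ 7--13.
\item $u=(1,1,1)/p$ with $p=5,7,9$. If $\kappa=2$, Lemma 3.1 for $u_1$
and for $u_2$ gives two different elements of order $2$ in an abelian
group of order $2p$, which is impossible. So $\kappa=1$ and
$\Lambda=\langle w\rangle$. We obtain nos.\ 14--16.
\item $u=(2,1,1)/(2p)$ with $p=3,4,5,6$. Here $|G|=2p$ by (i), and
$w_1+w_3$ has order $2p$ in $\QQ/\ZZ$, so $\Lambda=\langle w\rangle$.
We obtain nos.\ 17--20. \hfill$\Box$
\end{itemize}

\head{Remark 3.3.} The fourteen cyclic groups in Table 1 are the
four-point families of \cite{M2}, and nos.\ 2, 5, 9, 11 and 13 are the
four-point families of \cite[Table 1]{MZ}. No.\ 6 is missing from the
latter table and has to be added to it. Its curves have genus $1$, so
it gives $Z=A_1$ and no new Shimura curve.

\section{The Schwarzian obstruction}

We first record a form of Rauch's variational formula, valid for all
$s$. We write $\partial_j$ for the derivative of a cohomology class
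with respect to $z_j$.

\head{Lemma 4.1.} Let $\alpha$ and $\beta$ be holomorphic forms on
$C_t$ of characters $x$ and $-x$, with $\alpha$ depending
holomorphically on $t$. Then $\alpha\beta/dz$ is a rational $1$-form
on $\PP^1$, and
\[
\psi(\partial_j\alpha,\beta)=-2\pi i\,|G|\,
\mathrm{Res}_{z=z_j}(\alpha\beta/dz).
\]

\head{Proof.} Write $\alpha=f\,dz$. The class $\partial_j\alpha$ is
represented by $\eta=(\partial f/\partial z_j)\,dz$, which has poles
only over $z_j$. There $f$ is $(z-z_j)^{-x_j}$ times a holomorphic
function of $(z,t)$, so $\eta+df$ is holomorphic. The bilinear
relation for forms of the second kind says that $\psi(\eta,\beta)$ is
$2\pi i$ times the sum of the residues of $(\int\eta)\beta$. These are
the residues of $-f\beta=-\alpha\beta/dz$ at the points over $z_j$.
This form is $G$-invariant, so they add up to $|G|$ times its residue
on $\PP^1$. \eop

For the rest of this section let $s=4$. By a M\"obius transformation
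we take the branch points to be $(t,0,1,\infty)$, where $t$ is now a
complex number. For balanced $x$ the line $H^{1,0}(C_t)_x$ is then
spanned by
\[
\omega_x=\varphi_x\,dz,\qquad
\varphi_x=(z-t)^{-x_1}z^{-x_2}(z-1)^{-x_3},
\]
and Lemma 4.1 holds for $z_1=t$ with the same proof. The restriction
of $P(t)$ to $H^{1,0}_x$ is a map between the lines $H^{1,0}_x$ and
$H^{0,1}_x$. After a choice of bases it is a holomorphic function
$\tau_x(t)$. We write
$\{\tau,t\}=(\tau''/\tau')'-\frac12(\tau''/\tau')^2$ for the
Schwarzian derivative.

\head{Lemma 4.2.} Let $x$ be balanced and $u=u(x)$. Then
$\tau_x'(t_0)\neq 0$, and
\begin{equation}\label{schwarz}
\{\tau_x,t\}=\frac{1-u_1^2}{2t^2}+\frac{1-u_2^2}{2(1-t)^2}
+\frac{1-u_1^2-u_2^2+u_3^2}{2t(1-t)}.
\end{equation}

\head{Proof.} Let $e=\omega_x(t_0)$, let $e'$ span $H^{0,1}_x$, and
write the class of $\omega_x(t)$ as $f_1(t)e+f_2(t)e'$. Then
$\tau_x=f_2/f_1$, with $f_1(t_0)=1$ and $f_2(t_0)=0$. The form
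$\omega_x\omega_{-x}/dz=dz/\bigl((z-t)z(z-1)\bigr)$ has a non-zero
residue at $z=t$, while $\psi(e,\omega_{-x}(t_0))=0$. So Lemma 4.1
gives $\tau_x'(t_0)=f_2'(t_0)\neq 0$.

Put $q(t)=x_1+x_2-(2+x_1-x_4)t$ and consider the hypergeometric
operator
\[
D=t(1-t)\,\partial_t^2+q(t)\,\partial_t-x_1(1-x_4).
\]
Differentiating and using $\sum x_j=2$, we find Euler's identity
\[
D\varphi_x
=x_1\Bigl(\frac{(1+x_1)\,t(1-t)}{(z-t)^2}+\frac{q(t)}{z-t}-(1-x_4)\Bigr)\varphi_x
=x_1\,\frac{\partial}{\partial z}\Bigl(\frac{z(z-1)}{z-t}\,\varphi_x\Bigr).
\]
Thus $D\omega_x$ is exact, and $f_1,f_2$ are independent solutions of
$Df=0$. The local exponents of $D$ at $0,1,\infty$ are
$\{0,\,1-x_1-x_2\}$, $\{0,\,1-x_1-x_3\}$ and $\{x_1,\,1-x_4\}$. Their
differences are $\pm u_1,\pm u_2,\pm u_3$. Now \eqref{schwarz} is
Schwarz's formula for the quotient of two independent solutions of a
hypergeometric equation with these exponent differences \cite[Chapter
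V]{N}. \eop

\head{Proposition 4.3.} If $Z$ is a Shimura curve, then
$|u_k(x)|=|u_k(y)|$ for all balanced $x,y$ and $k=1,2,3$.

\head{Proof.} By Lemma 2.2.1 the maps $P(t)$ are scalar multiples of a
single map. So the non-constant functions $\tau_x$ and $\tau_y$ are
proportional and have the same Schwarzian derivative. By
\eqref{schwarz}, this derivative determines $u_1^2$, $u_2^2$ and
$u_3^2$. \eop

\section{Excluding all other families}

\subsection{Four branch points}

\head{Theorem 5.1.1.} For a family of irreducible abelian covers of
$\PP^1$ with four branch points, $Z$ is a curve and the following are
equivalent.
\begin{itemize}
\item[(a)] $Z$ is a Shimura curve.
\item[(b)] $Z=S(G)$.
\item[(c)] After renumbering the branch points, the family is in
Table 1.
\end{itemize}

\head{Proof.} There is a balanced element by Lemma 3.1, so $P(t)$ is
non-constant by Lemma 4.2, and $\dim Z=1$. As $S(G)$ is irreducible
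and contains $Z$, condition (b) means that $\dim S(G)=1$. By Theorem
3.2 this is equivalent to (c). Clearly (b) implies (a).

Assume (a), and suppose that $\dim S(G)>1$. By \eqref{dim} there are
$u,v\in L\cap O$ with $v\neq\pm u$. By Proposition 4.3 their
coordinates agree up to sign. Replacing $v$ by $-v$ if necessary, we
may assume that they differ in just one coordinate. After a signed
permutation,
\[
u=(a,b,c),\qquad v=(-a,b,c),\qquad 0<a<1,\quad(b,c)\neq(0,0).
\]
By \eqref{three}, the point $e_1-u+v=(1-2a,0,0)$ lies in $L\cap O$.
Proposition 4.3, applied to this point and to $u$, gives $b=c=0$. This
is a contradiction. \eop

\subsection{Many branch points}

Lemmas 2.2.1 and 4.1 also bound $s$. The first assertion below is due
to Frediani \cite[Theorem 3.1]{F}, who proves a sharper statement with
the second fundamental form of the Torelli map and deduces bounds on
$s$ that depend on $G$. We give a direct proof, and obtain a uniform
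bound by averaging.

\head{Theorem 5.2.1.} If $Z$ is a Shimura subvariety, then
$\min(d_x,d_{-x})\leq 2$ for all $x\in\Lambda$, and $s\leq 13$.

\head{Proof.} Suppose that $d_x,d_{-x}\geq 3$, and number the branch
points so that $x_1\neq 0$. Choose $t_0$ at which the period map has
rank $\dim Z$. The space $W$ of Lemma 2.2.1 is then spanned by the
$\partial_jP(t_0)$. For $\alpha\in H^{1,0}$ the class
$\alpha^t=\alpha+P(t)\alpha$ is that of a holomorphic form on $C_t$.
Since $H^{0,1}$ is isotropic, Lemma 4.1 gives
\begin{equation}\label{rauch}
\psi(\partial_jP(t)\alpha,\beta)=\psi(\partial_j\alpha^t,\beta^t)
=-2\pi i\,|G|\,\mathrm{Res}_{z=z_j}(\alpha^t\beta^t/dz)
\end{equation}
for $\alpha\in H^{1,0}_x$ and $\beta\in H^{1,0}_{-x}$. Taking $t=t_0$,
we see that for every $Q\in W$ the number $\psi(Q\alpha,\beta)$
depends only on the product $\alpha\beta$. This applies to
$Q=\partial_1P(t)$ for all $t$ near $t_0$.

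Let $t=t_0+(\varepsilon,0,\dots,0)$ and consider the bases
$\alpha_k(\varepsilon)=(z-z_1)^k\varphi_x\,dz$ and
$\beta_l(\varepsilon)=(z-z_1)^l\varphi_{-x}\,dz$ of
$H^{1,0}(C_t)_{\pm x}$. Let $\ell_\varepsilon$ be the linear form on
$V_x$ which is $1$ on $\alpha_0(\varepsilon)$ and vanishes on the
other $\alpha_k(\varepsilon)$ and on $H^{0,1}_x$. Then
$\lambda_k=\ell_\varepsilon(\alpha_k(0))$ is the coefficient of
$\alpha_0(\varepsilon)$ in $\alpha_k(0)^t$. Define $\mu_l$ likewise
from the $\beta_l$. Both $\lambda_0$ and $\mu_0$ are
$1+O(\varepsilon)$.

As $\varphi_x\varphi_{-x}$ has a simple pole at $z_1$, formula
\eqref{rauch} shows that $\psi(\partial_1P(t)\alpha_k(0),\beta_l(0))$
equals $\lambda_k\mu_l$ times a non-zero factor independent of $k$ and
$l$. So $\lambda_k\mu_l$ depends only on $k+l$. From
$\lambda_1\mu_0=\lambda_0\mu_1$ and $\lambda_2\mu_0=\lambda_1\mu_1$ we
get $\lambda_0\lambda_2=\lambda_1^2$. On the other hand
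$\alpha_k'=-(k-x_1)\alpha_{k-1}$ for $k\geq 1$. Expanding
$\alpha_k(0)$ by Taylor's formula about $\varepsilon$ therefore gives
\[
\lambda_1=(1-x_1)\varepsilon+O(\varepsilon^2),\qquad
\lambda_2=\tfrac12(1-x_1)(2-x_1)\varepsilon^2+O(\varepsilon^3).
\]
Hence $2-x_1=2(1-x_1)$, that is, $x_1=0$. This contradiction proves
the first assertion.

It follows that for all $x\in\Lambda$
\[
\sum_{j=1}^s\mathrm{dist}(x_j,\ZZ)\leq\min(\sigma(x),\sigma(-x))\leq 3.
\]
As $x$ runs through $\Lambda$, each $x_j$ is equidistributed in a
group $\frac1n\ZZ/\ZZ$ with $n\geq 2$. The mean of
$\mathrm{dist}(x_j,\ZZ)$ is $\frac14$ for even $n$ and
$\frac14(1-n^{-2})$ for odd $n$, so it is at least $\frac29$.
Averaging gives $2s/9\leq 3$, and so $s\leq 13$. \eop

\end{document}
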